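\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\co}{\mathbf c}
\newcommand{\ec}{\mathbf{e(c)}}
\newcommand{\ez}{\mathbf e_0}
\newcommand{\eo}{\mathbf e_1}
\newcommand{\mS}{\mathcal S}
\newcommand{\mA}{\mathcal A}
\newcommand{\mL}{\mathcal L}
\newcommand{\mH}{\mathcal H}
\newcommand{\mF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Elev}{Elev}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title[Sharp conditions and rates under vanishing mutations]{Sharp conditions and rates for the occupation measure of evolution models with vanishing mutations}
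\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for the occupation measure of an evolution model with vanishing mutations to converge, in probability or almost surely, to the stochastically stable distribution. The mutation rate may be any sequence decreasing to zero, and no reversibility, aperiodicity or smoothness is assumed. The conditions come from splitting the energy barrier into a barrier between stable states and a barrier around unstable ones. For Lipschitz models and polynomial mutation rates, we also find the exact order of the $L^1$ error below the critical speed, and its exponent at the critical speed. This sharpens both parts of a theorem of Bena\"im, Bravo and Faure.
\end{abstract}

\maketitle

\section{Introduction}

In the evolution models of \cite{KMR,You,Ell}, agents follow an adaptive rule and deviate from it with a small probability $\ve$. The resulting Markov chain has an invariant distribution $\pi_\ve$, which tends to a limit $\pi^*$ as $\ve\to0$. The states charged by $\pi^*$ are called stochastically stable. When agents experiment less as time passes, $\ve$ is replaced by a vanishing sequence $(\ve_n)_n$, and one asks whether $\pi^*$ still describes long-run play. For convergence in distribution, this question is treated in \cite{Rob,Pak}.

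Bena\"im, Bravo and Faure \cite{BBF} consider instead the occupation measure $v_n$, which records the frequencies of the states along one trajectory. They assume a Lipschitz condition on the kernels and take a regular sequence $\ve_n$ of order $n^{-A}$. Their main theorem states that, if $2A\ec<1$, then $v_n\to\pi^*$ almost surely and, up to logarithmic factors,
\begin{equation}\label{eq:BBF}
\EE\nm{v_n-\pi^*}=O\big(n^{-A\min\{\theta,1\}}+n^{-(1/2-A\ec)}\big).
\end{equation}
Here $\ec$ is the energy barrier and $\theta$ is the tree-optimality gap. They also observe that the condition can be relaxed when the unperturbed kernel is the identity. This leaves open which mutation rates lead to convergence in a general model, and what the true speed is.

\subsection{Our contributions}
We write $\ec=\max\{\ez,\eo\}$, where $\ez$ is the barrier between stable states and $\eo$ is the depth of the deepest unstable trap. Theorem~\ref{thm:main} shows that, for any decreasing mutation rate, $v_n\to\pi^*$ almost surely if and only if
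\[
\sum_n\ve_n^{\eo}=\infty\qquad\text{and}\qquad\sum_j\exp\big(-\eta\,2^j\ve_{2^j}^{\ez}\big)<\infty\quad\text{for all }\eta>0.
\]
It also characterizes convergence in probability, and it does not need the Lipschitz condition. For the mutation rates of \cite{BBF}, the criterion reads $A\ez<1$ and $A\eo\le1$. The admissible range of $A$ is thus doubled, and its endpoint is settled.

Theorem~\ref{thm:rate} replaces \eqref{eq:BBF} by matching upper and lower bounds whenever $A\ec<1$. In particular the logarithms disappear, and the exponent $1/2-A\ec$ improves to $(1-A\ez)/2$. At the critical speed $A\eo=1$ a further exponent appears, which depends on the prefactors of the transition probabilities.

Spectral gap estimates play no role in the proofs. We bound hitting quantities by their worst values over a box of kernels, which gives supermartingales that are valid however the kernel moves inside the box. We then observe the chain only on the stable states.

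\subsection{Organization of the paper}
Section~\ref{sec:model} contains the definitions and the two theorems. Section~\ref{sec:examples} applies them to examples, and Section~\ref{sec:related} compares them with earlier work. The theorems are proved in Sections~\ref{sec:proof} and~\ref{sec:rate}. The Appendix contains the proofs of the auxiliary estimates.

\section{Model and main results}\label{sec:model}

\subsection{Homogeneous models of evolution}
Let $\mS$ be a finite set with at least two elements. A cost $\co:\mS\times\mS\to[0,\infty]$ is \emph{admissible} if the directed graph of pairs with finite cost is strongly connected.

\begin{definition}
A \emph{model of evolution} with admissible cost $\co$ is a family of Markov kernels $(P_\ve)_{0<\ve\le\bar\ve}$, $\bar\ve\le1$, such that $P_\ve(x,y)=0$ when $\co(x,y)=\infty$, and otherwise
\[
P_\ve(x,y)=k(x,y)\,\ve^{\co(x,y)}\big(1+h_{x,y}(\ve)\big)>0,\qquad k(x,y)>0,\quad\lim_{\ve\to0}h_{x,y}(\ve)=0.
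\]
The model is \emph{Lipschitz} if the functions $h_{x,y}$, $x\ne y$, are Lipschitz.
\end{definition}

This is the definition of \cite{Ell} without aperiodicity. The models of \cite{BBF} are Lipschitz. We denote by $\pi_\ve$ the invariant distribution of $P_\ve$, and set $P_0=\lim_{\ve\to0}P_\ve$.

\subsection{Inhomogeneous models of evolution}
A \emph{mutation rate} is a sequence $\ve_n\in(0,\bar\ve]$ tending to zero. Let $(X_n)_{n\ge1}$ be the Markov chain that starts from an arbitrary state and uses the kernel $P_n:=P_{\ve_n}$ at time $n$. Its occupation measure is $v_n=\frac1n\sum_{i=1}^n\delta_{X_i}$.

\begin{definition}
A mutation rate is \emph{almost decreasing} if $\sum_{m\ge n}|\ve_{m+1}-\ve_m|=O(\ve_n)$. Following \cite{BBF}, it is \emph{$A$-vanishing}, for $A>0$, if $n^{-A}=O(\ve_n)$ and $|\ve_{n+1}-\ve_n|=O(n^{-1-A})$.
\end{definition}

Every nonincreasing mutation rate is almost decreasing. So is every $A$-vanishing one, and it is then of exact order $n^{-A}$.

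\subsection{Two energy barriers}
An \emph{$x$-tree} is a directed graph on $\mS$ without cycles, in which $x$ has no successor and every other state has exactly one. Its cost is the sum of the costs of its edges. Let $V(x)$ be the least cost of an $x$-tree, minus the least cost of any tree. Put
\[
\mS_0=\{V=0\},\qquad\mS_1=\mS\setminus\mS_0,\qquad V_1=\min_{\mS_1}V.
\]
By the tree formula \cite{FW}, $\pi_\ve(x)$ is proportional to the sum of $\prod_{e\in g}P_\ve(e)$ over all $x$-trees $g$. Hence $\pi_\ve$ has a limit $\pi^*$, which depends only on $\co$ and $k$ and has support $\mS_0$. For $x\ne y$, define
\[
W(x,y)=\min\{V(x)+\co(x,y),\,V(y)+\co(y,x)\},\qquad\Elev(x,y)=\min\max_iW(x_i,x_{i+1}),
\]
where the minimum is over sequences of distinct states $x=x_0,\dots,x_l=y$. Since $\pi_\ve(x)P_\ve(x,y)\le\pi_\ve(y)$, we have $W(x,y)\ge\max\{V(x),V(y)\}$. The energy barrier is $\ec=\max_{x\ne y}\{\Elev(x,y)-V(x)-V(y)\}$.

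\begin{definition}
The \emph{mixing barrier} and the \emph{selection barrier} are
\[
\ez=\max_{x,y\in\mS_0,\ x\ne y}\Elev(x,y),\qquad\eo=\max_{z\in\mS_1}\ \min_{y\in\mS_0}\{\Elev(z,y)-V(z)\}.
\]
A maximum over the empty set is taken to be zero.
\end{definition}

Clearly $\ec\ge\max\{\ez,\eo\}$. Joining $x$ and $y$ through $\mS_0$ gives $\Elev(x,y)\le\max\{V(x)+\eo,\ez,V(y)+\eo\}$. Therefore
\[
\ec=\max\{\ez,\eo\}.
\]
We also need the \emph{branching cost}
\[
\gamma=\min\{\co(x,y)+\co(x,y'):x,y,y'\in\mS_0,\ y\ne y'\}.
\]
It is zero unless $P_0$ moves deterministically on $\mS_0$. Finally, the tree-optimality gap $\theta$ of \cite{BBF} is the least positive difference between the cost of a tree and the optimal cost.

\subsection*{Additional notation}
We set $\min\emptyset=\infty$ and $\ve^\infty=0$. The norm $\nm\cdot$ is the $\ell_1$ norm for measures and the supremum norm for functions. Positive constants $C,c,\delta$ may change from line to line, and may depend on the model, the mutation rate and the initial state. We write $a\asymp b$ if $cb\le a\le Cb$. For sequences, this is required only for large $n$.

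\subsection{Main results}
Consider the three conditions
\begin{gather}
\sum_{n\ge1}\ve_n^{\eo}=\infty,\tag{C1}\label{C1}\\
\lim_{n\to\infty}n\,\ve_n^{\ez}=\infty,\tag{C2}\label{C2}\\
\sum_{j\ge1}\exp\big(-\eta\,2^j\ve_{2^j}^{\ez}\big)<\infty\quad\text{for every }\eta>0.\tag{C3}\label{C3}
\end{gather}

\begin{theorem}\label{thm:main}
For every model of evolution, every almost decreasing mutation rate and every initial state, the following holds.
\begin{itemize}
\item[$(a)$] $v_n(\mS_0)\to1$ almost surely if and only if \eqref{C1} holds.
\item[$(b)$] $v_n\to\pi^*$ in probability if and only if \eqref{C1} and \eqref{C2} hold.
\item[$(c)$] $v_n\to\pi^*$ almost surely if and only if \eqref{C1} and \eqref{C3} hold. If \eqref{C1} holds and \eqref{C3} fails, then $\PP(v_n\to\pi^*)=0$.
\end{itemize}
In particular, for an $A$-vanishing mutation rate, $v_n\to\pi^*$ almost surely if and only if $A\ez<1$ and $A\eo\le1$.
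\end{theorem}

When $n\ve_n^{\ez}$ is nondecreasing, \eqref{C3} means that $n\ve_n^{\ez}/\log\log n\to\infty$.

The speed of convergence is governed by a deterministic bias $b_n$ and a fluctuation scale $s_n$. With $\bar\pi_n=\frac1n\sum_{i=1}^n\pi_{\ve_i}$, they are
\[
b_n=\nm{\bar\pi_n-\pi^*},\qquad
s_n=\begin{cases}n^{-(1-A\ez)/2}&\text{if }\ez>0,\\[1ex]
\frac1n\big(1+\sum_{i=1}^n\ve_i^\gamma\big)^{1/2}&\text{if }\ez=0.\end{cases}
\]

\begin{theorem}\label{thm:rate}
Consider a Lipschitz model and an $A$-vanishing mutation rate with $A\ez<1$.
\begin{itemize}
\item[$(a)$] If $A\eo<1$, then
\[
\frac1n+\EE\nm{v_n-\pi^*}\asymp b_n+s_n.
\]
\item[$(b)$] Suppose that $A\eo=1$ and $n\ve_n^{\eo}\to\kappa$. Let $\rho_\ve$ be the spectral radius of the restriction of $P_\ve$ to $\mS_1$. Then $\lambda=\lim_{\ve\to0}\ve^{-\eo}(1-\rho_\ve)$ exists in $(0,\infty)$, and
\[
\frac1n+\EE\nm{v_n-\pi^*}=n^{o(1)}\big(b_n+s_n+n^{-\kappa\lambda}\big).
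\]
\end{itemize}
\end{theorem}

The term $1/n$ cannot be dropped in general: for a deterministic two-cycle, $v_n=\pi^*$ at even times. For Lipschitz models, the tree formula gives $\nm{\pi_\ve-\pi^*}=O(\ve^{\vartheta})$ with $\vartheta=\min\{\theta,1\}$, as in \cite[Proposition~2]{BBF}. This yields a bound that can be compared directly with \eqref{eq:BBF}.

\begin{corollary}
For a Lipschitz model and an $A$-vanishing mutation rate with $A\ec<1$,
\[
\EE\nm{v_n-\pi^*}=O\big(n^{-A\vartheta}+n^{-(1-A\ez)/2}\big).
\]
\end{corollary}

A suitable choice of $A$ thus achieves any exponent below $\vartheta/\max\{2\vartheta+\ez,\eo\}$. The best exponent in \eqref{eq:BBF} is $\vartheta/(2\vartheta+2\ec)$.

\section{Examples}\label{sec:examples}

\begin{example}
As in \cite[Example~1]{BBF}, take a walk on $\{-N,\dots,N\}$ in which each step away from $0$ has probability $\ve^a$ and each step towards $0$ has probability $\ve^b$.

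If $a>b$, then $\mS_0=\{0\}$, $\ez=0$ and $\eo=b$. For almost decreasing rates, $v_n\to\delta_0$ almost surely exactly when $\sum_n\ve_n^b=\infty$. For $A$-vanishing rates with $Ab<1$, the error is of order $\frac1n\sum_{i\le n}i^{-A(a-b)}$.

If $a<b$, then $\mS_0=\{-N,N\}$, $\ez=(b-a)N+a$ and $\eo=a$. An $A$-vanishing rate gives convergence exactly when $A\ez<1$, with an error of order $n^{-A(b-a)}+n^{-(1-A\ez)/2}$. So the endpoint $A\ec=1$ is admissible in the first case and not in the second.
\end{example}

\begin{example}
The coordination game of \cite{Pak}, which is \cite[Example~2]{BBF}, leads to a Lipschitz model on four states with $k\equiv1$ and
\[
\co=\begin{pmatrix}0&1&2&3\\2&4&0&2\\2&0&4&2\\3&2&1&0\end{pmatrix}.
\]
Here $V=(1,0,0,1)$, $\ez=0$, $\eo=\theta=\lambda=1$ and $\gamma=4$. For almost decreasing rates, almost sure convergence holds exactly when $\sum_n\ve_n=\infty$. For $A$-vanishing rates with $A<1$, the error is of order $n^{-A}$. For $\ve_n=\kappa/n$ ($n$ large), it is $n^{-\min\{\kappa,1\}+o(1)}$. By comparison, \eqref{eq:BBF} requires $A<1/2$ and gives at best the exponent $1/4$.
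\end{example}

\begin{example}\label{ex:freezing}
Let $P_\ve=I+\ve Q$, where $Q$ is an irreducible generator. Then $\mS_0=\mS$, $\ez=1$ and $\eo=0$. Bouguet and Cloez \cite{BC} prove almost sure convergence for decreasing rates with $\sum_n(n^2\ve_n)^{-1}<\infty$. They point out that this does not decide the case $\ve_n=(\log n)/n$. Theorem~\ref{thm:main} gives almost sure convergence in that case, and also for $\ve_n=(\log\log n)^\zeta/n$ with $\zeta>1$. For $0<\zeta\le1$, we have $v_n\to\pi^*$ in probability, while $\PP(v_n\to\pi^*)=0$.
\end{example}

\begin{example}
Some restriction on the oscillations of $(\ve_n)_n$ is necessary. On $\{1,2,3\}$, let $P_\ve(1,2)=\ve^2$, $P_\ve(2,3)=P_\ve(3,1)=\ve$ and $P_\ve(3,2)=1-\ve$, with the remaining mass on the diagonal. Then $\pi^*=(1/2,1/2,0)$. Take $\ve_{2j-1}=a_j$ and $\ve_{2j}=2a_j$, where $a_j=j^{-A}/4$ and $A<1/2$. Conditions \eqref{C1}--\eqref{C3} hold.

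The two-step kernel $P_aP_{2a}$ is again a model of evolution. Its entries at $(1,2)$, $(1,3)$, $(2,1)$, $(2,3)$, $(3,1)$, $(3,2)$ are equivalent to $5a^2$, $2a^3$, $2a^2$, $2a$, $a$, $1$. Its energy barrier is $2$ and its limit distribution is $(4/9,5/9,0)$. By Theorem~\ref{thm:main}, this is the almost sure limit of the occupation measure at odd times. Moves out of states $1$ and $2$ have vanishing probability, so $v_n\to(4/9,5/9,0)\ne\pi^*$.
\end{example}

\section{Related work on inhomogeneous models}\label{sec:related}

\subsection{Convergence in distribution}
A series condition of the form \eqref{C1} is Hajek's criterion \cite{Haj} for simulated annealing to concentrate in probability on the global minima. See \cite{Tsi,CC,Cat} for more general chains with rare transitions. Tsitsiklis \cite{Tsi} already works with transition probabilities known only up to constant factors. Theorem~\ref{thm:main}$(a)$ shows that the same series governs the frequencies along almost every path. The ergodicity results of \cite{Rob,Pak} involve the coradius, which is at least $\ec$ by \cite[Theorem~2]{BBF}. They are also sensitive to periodicity, which does not affect Theorem~\ref{thm:main}.

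\subsection{Occupation measures}
Sufficient conditions for laws of large numbers in annealing are given in \cite{Gan,HCK}, and fluctuations of empirical means at low temperature are studied in \cite{GT}. The closest work in that literature is due to Miclo and is set in continuous time. In \cite{Mic95} he proves a strong law for weakly reversible annealing with a strictly subcritical logarithmic schedule, the analogue of $A\ec<1$, and describes fluctuations on trees. In \cite{Mic98} he studies occupation times of generalized annealing. We have not had access to the full text of these two papers. We claim no priority for convergence in the range $A\ec<1$ by itself, or for weak laws under smooth schedules. Our contribution is the characterization for all almost decreasing rates without regularity of the kernels, together with the two-sided rates.

The chains of Example~\ref{ex:freezing} are studied in \cite{DS,EV,BC}, and the sufficiency of \eqref{C2} for them is proved in \cite{BC}. Condition \eqref{C3} has the form of Prokhorov's criterion \cite{Pro} for sums of independent variables.

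\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Overview of the proof}
We first show that \eqref{C1} is equivalent to the recurrence of $\mS_0$. We then cut time into blocks on which $\ve_n$ is nearly constant, and show that late excursions from $\mS_0$ are unlikely ever to cross the end of a block. The successive visits to $\mS_0$ can then be analyzed through a Poisson equation whose solution has size $\ve_n^{-\ez}$, whatever the value of $\eo$.

The use of a Poisson equation follows \cite{BR,BBF}. Observing the chain on a subset is a standard device in metastability \cite{BL}. Lemma~\ref{lem:box} is the policy improvement argument of dynamic programming \cite{How}.

We use three classical facts about a martingale $N_n=d_1+\dots+d_n$ with predictable quadratic variation $\langle N\rangle_n$; see \cite[Chapter~2]{HH} and \cite{Fre}.
\begin{itemize}
\item (Chow) If $\sup_j\EE|d_j|^p<\infty$ for some $p>1$, then $N_n/n\to0$ almost surely.
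\item (Freedman) If $|d_j|\le a$ and $\langle N\rangle_n\le b$, then $\PP(\max_{l\le n}|N_l|\ge t)\le2e^{-t^2/(2b+2at)}$.
\item (Burkholder) If $|d_j|\le a$, then $\EE N_n^4\le C(\EE\langle N\rangle_n^2+a^4)$.
\end{itemize}

\subsection{Homogeneous estimates}
By a \emph{generator} we mean an operator $Lu(x)=\sum_{y\ne x}L(x,y)(u(y)-u(x))$ whose rate $L(x,y)$ is positive if $\co(x,y)<\infty$ and zero otherwise. Examples are $P_\ve-I$ and the generator $L_\ve$ with rates $k(x,y)\ve^{\co(x,y)}$. A \emph{box} is a set of generators obtained by letting each positive rate range over a compact subinterval of $(0,\infty)$. Its \emph{vertices} are the generators whose rates are all endpoints. Put
\[
w_n=\frac{\sum_{m\ge n}|\ve_{m+1}-\ve_m|}{\sum_{m\ge1}|\ve_{m+1}-\ve_m|}.
\]
This sequence is nonincreasing, and $c\ve_n\le w_n\le C\ve_n$ for all $n$. For $0<w\le1$, let $\mL(w)$ be the box defined by
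\[
K^{-1}w^{\co(x,y)}\le L(x,y)\le Kw^{\co(x,y)}.
\]
We fix $K$ so large that $P_i-I$ and $L_{\ve_i}$ belong to $\mL(w_n)$ whenever $w_n/3\le w_i\le w_n$.

Consider the continuous-time chain with generator $L$. Let $\pi_L$ be its invariant distribution and $T_\mA$ the hitting time of a nonempty set $\mA$. Starting from $x$, let $G_\mA(x,z)$ be the expected time spent at $z$ before $T_\mA$, and let $H_\mA(x,y)$ be the probability of being at $y$ at time $T_\mA$. For $L=P-I$, these agree with the corresponding quantities for the kernel $P$.

Call a function $F(L)$ \emph{positive rational} if it is a ratio of two polynomials in the rates with nonnegative coefficients. By the Freidlin--Wentzell graph formulas (\cite[Chapter~6]{FW}, \cite[Section~3]{Cat}), $\pi_L(x)$, $G_\mA(x,z)$ and $H_\mA(x,y)$ are positive rational. The class is closed under sums, products and quotients, and it has two immediate properties.
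\begin{itemize}
\item[(R1)] If each rate is multiplied by a factor in $[r^{-1},r]$, then $F$ is multiplied by a factor in $[r^{-d},r^d]$, where $d$ depends only on $F$.
\item[(R2)] If $F\not\equiv0$, then $F(P_\ve-I)$ is equivalent to a positive constant times a power of $\ve$, as $\ve\to0$.
\end{itemize}

The next three lemmas are proved in Appendix~\ref{app:hom}.

\begin{lemma}\label{lem:var}
Let $F$ be positive rational. Suppose that $F\le Cw^{-a}$ on $\mL(w)$ for all $w$, where $a\ge0$.
\begin{itemize}
\item[$(i)$] If $F_n$ is the maximum of $F$ over the vertices of $\mL(w_n)$, then $\sum_n|w_{n+1}^aF_{n+1}-w_n^aF_n|<\infty$.
\item[$(ii)$] If $F_n=F(L_{\ve_n})$, then $\sum_{i<n}|F_{i+1}-F_i|\le C\ve_n^{-a}$.
\item[$(iii)$] If the model is Lipschitz, the rate is $A$-vanishing and $F_n=F(P_n-I)$, then $|\ve_{n+1}^aF_{n+1}-\ve_n^aF_n|\le Cn^{-1-\delta}$. Moreover, $|F_{n+1}-F_n|\le Cn^{Aa-1}$ and $\sum_{i\le n}|F_{i+1}-F_i|\le Cn^{Aa}$.
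\end{itemize}
\end{lemma}

For $x\notin\mA$ and $x\ne y$, define the escape rate and the commute time by
\[
q(x,\mA)=\sum_{z\ne x}L(x,z)\PP_z(T_\mA<T_x)=\frac1{G_\mA(x,x)},\qquad R(x,y)=\EE_xT_y+\EE_yT_x.
\]

\begin{lemma}\label{lem:barrier}
Uniformly in $0<w\le1$ and $L\in\mL(w)$, we have $\pi_L(x)\asymp w^{V(x)}$ and
\[
R(x,y)=\frac1{\pi_L(x)q(x,y)}\asymp w^{-\Elev(x,y)},\qquad q(x,\mA)\asymp w^{\min_{y\in\mA}\Elev(x,y)-V(x)}.
\]
If $\mS_1\ne\emptyset$, then $\max_zG_{\mS_0}(z,z)\asymp\max_x\EE_xT_{\mS_0}\asymp w^{-\eo}$.
\end{lemma}

Let $\hat\pi_L=\pi_L(\cdot\mid\mS_0)$. For distinct $x,y\in\mS_0$, the rate from $x$ to $y$ of the chain observed on $\mS_0$ is $\hat L(x,y)=\sum_{u\ne x}L(x,u)H_{\mS_0}(u,y)$. For $z\in\mS_0$ and $x\in\mS$, put
\[
\psi^z(x)=\hat\pi_L(z)\sum_{u\in\mS_0}G_z(x,u),\qquad f^z=\one_z-\hat\pi_L(z)\one_{\mS_0}.
\]
Both $\hat L(x,y)$ and $\psi^z(x)$ are positive rational, and $\psi^z(z)=0$.

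\begin{lemma}\label{lem:poisson}
For $L\in\mL(w)$, we have $L\psi^z=f^z$ and $0\le\psi^z\le Cw^{-\ez}$ on $\mS$. For distinct $x,y\in\mS_0$,
\[
\hat L(x,y)\le Cw^{\Elev(x,y)},\qquad\hat L(x,y)\,|\psi^z(y)-\psi^z(x)|\le C.
\]
Also, $\sum_{y\in\mS_0\setminus\{x\}}\hat L(x,y)(\psi^z(y)-\psi^z(x))=f^z(x)$ for $x\in\mS_0$.
\end{lemma}

The following lemma lets us apply these estimates to kernels that vary in time.

\begin{lemma}\label{lem:box}
Fix a box, a nonempty set $\mA$ and real functions $f,\phi$. Let $u^L$ solve $Lu=-f$ outside $\mA$ and $u=\phi$ on $\mA$. There is a vertex $L^*$ such that $u=u^{L^*}$ satisfies $Lu\le L^*u$ and $u^L\le u$ on $\mS$, for every $L$ in the box.
\end{lemma}

\begin{proof}
Among the solutions associated with vertices, choose $u$ with the largest sum $\sum_xu(x)$. Let $L^*(x,y)$ be the largest allowed rate if $u(y)>u(x)$, and the smallest otherwise. Then $Lu\le L^*u$ for every $L$ in the box. In particular $L^*u\ge-f$ outside $\mA$, so $u\le u^{L^*}$ by the maximum principle. The choice of $u$ forces $u=u^{L^*}$. Hence $Lu\le-f$ outside $\mA$, which gives $u^L\le u$.
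\end{proof}

\subsection{Estimates for the inhomogeneous chain}
Let $t_n(x)$ be the maximum of $\EE_xT_{\mS_0}$ over $L\in\mL(w_n)$. This is the function given by Lemma~\ref{lem:box} for $\mA=\mS_0$, $f=1$ and $\phi=0$. Thus
\begin{equation}\label{eq:drift}
Lt_n\le-1\ \text{ on }\mS_1\ \text{ for all }L\in\mL(w_n),\qquad\nm{t_n}\le Cw_n^{-\eo}.
\end{equation}

\begin{proposition}\label{prop:rec}
If \eqref{C1} holds, then $(X_n)_n$ visits $\mS_0$ infinitely often almost surely. Otherwise, with positive probability, it visits $\mS_0$ only finitely often.
\end{proposition}

\begin{proof}
Let $T$ be the first time $n\ge m$ at which $X_n\in\mS_0$. The functions $u_n=w_n^{\eo}t_n$ satisfy $(P_n-I)u_n\le-w_n^{\eo}$ on $\mS_1$. Optional stopping and Lemma~\ref{lem:var}$(i)$ give
\[
\EE\sum_{m\le n<T}w_n^{\eo}\le\nm{u_m}+\sum_{n\ge m}\nm{u_{n+1}-u_n}<\infty.
\]
Under \eqref{C1}, this forces $T<\infty$ almost surely, for every $m$.

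If \eqref{C1} fails, then $\eo>0$. Let $z\in\mS_1$ attain the maximum that defines $\eo$. Now let $u_n$ be given by Lemma~\ref{lem:box} for the box $\mL(w_n)$, with $\mA=\mS_0\cup\{z\}$, $f=0$ and $\phi=\one_{\mS_0}$. Then $(P_n-I)u_n\le0$ on $\mS_1\setminus\{z\}$. At $z$, it is at most the escape rate $q(z,\mS_0)$ of $L^*$, which is $O(w_n^{\eo})$. Since $u_n\ge0$, $u_n(z)=0$ and $u_n=1$ on $\mS_0$, optional stopping gives
\[
\PP(T<\infty\mid X_m=z)\le C\sum_{n\ge m}w_n^{\eo}+\sum_{n\ge m}\nm{u_{n+1}-u_n}.
\]
By Lemma~\ref{lem:var}$(i)$, the right side is less than one for large $m$. By admissibility, $\PP(X_m=z)>0$ for infinitely many $m$.
\end{proof}

Partition time into the finite, possibly empty, intervals
\[
I_l=\big\{n:\sqrt l\le\log(1/w_n)<\sqrt{l+1}\big\},\qquad l\ge0,
\]
which we call blocks. Let $\bar m$ be the last element of the block containing $m$. For $m\le i\le\bar m$, we have $P_i-I\in\mL(w_m)$, and
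\begin{equation}\label{eq:block}
|\ve_i-\ve_m|\le C(w_m-w_{\bar m})=o(\ve_m).
\end{equation}
For $x\in\mS_0$, the \emph{frozen excursion from $(m,x)$} starts at $x$ at time $m$ and uses the kernel $P_{\min\{i,\bar m\}}$ at each time $i\ge m$. It stops at the first time $m+1+\xi>m$ at which it lies in $\mS_0$. Thus $\xi$ is the time it spends in $\mS_1$. Let $Y$ be its final state.

\begin{proposition}\label{prop:exc}
There are $p\in(1,2]$ and $\delta>0$ such that $\EE\xi^p\le Cw_m^\delta$. Moreover, for $y\in\mS_0\setminus\{x\}$,
\[
\PP(Y=y)=(1+o(1))\hat L_{\ve_m}(x,y)\qquad\text{as }m\to\infty.
\]
\end{proposition}

\begin{proof}
For the first claim we may assume $\mS_1\ne\emptyset$. Let $L^*$ be the vertex associated with $t_m$. By \eqref{eq:drift}, the expected remaining duration from a state $z\in\mS_1$ is at most $t_m(z)$, at any time. Since $t_m(x)=0$, we get
\[
\EE\xi\le(P_m-I)t_m(x)\le L^*t_m(x),\qquad\EE\xi^2\le2\,\EE\sum_{i=1}^{\xi}(\xi-i+1)\le2\nm{t_m}\,\EE\xi.
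\]
The function $L^*t_m$ has mean zero under $\pi_{L^*}$. It equals $-1$ on $\mS_1$ and is nonnegative on $\mS_0$. Hence $L^*t_m(x)\le\pi_{L^*}(\mS_1)/\pi_{L^*}(x)\le Cw_m^{V_1}$. By H\"older's inequality,
\[
\EE\xi^p\le(\EE\xi)^{2-p}(\EE\xi^2)^{p-1}\le Cw_m^{V_1-(p-1)\eo}.
\]
It suffices to take $p$ close to one.

By \eqref{eq:block}, all the generators used by the excursion lie in a box $r_m^{-1}L_{\ve_m}\le L\le r_mL_{\ve_m}$ (rate by rate), where $r_m\to1$. Apply Lemma~\ref{lem:box} to this box, with $\mA=\mS_0$, $f=0$ and $\phi=\one_y$. From time $m+1$ on, the resulting function $u$ is a bounded supermartingale along the excursion. Since $u(x)=0$, (R1) gives
\[
\PP(Y=y)\le(P_m-I)u(x)\le L^*u(x)=\widehat{L^*}(x,y)\le r_m^d\hat L_{\ve_m}(x,y).
\]
The choice $\phi=-\one_y$ gives the lower bound $r_m^{-d}\hat L_{\ve_m}(x,y)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: Conclusion}
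By Proposition~\ref{prop:rec}, \eqref{C1} is necessary in $(a)$, $(b)$ and $(c)$. We assume it from now on.

\smallskip\noindent\textsc{Step 1: Coupling.}
Fix $m$, and let $\tau_1$ be the first time $n\ge m$ at which $X_n\in\mS_0$. Define a process $X^{(m)}$ that follows $X$ until $\tau_1$ and then performs successive frozen excursions. The $j$th excursion starts from $(\tau_j,Y_j)$ and ends at time $\tau_{j+1}=\tau_j+1+\xi_j$. Note that $\tau_j\ge j$. Let $\mH_j$ be the history of $X^{(m)}$ up to time $\tau_j$.

An excursion that starts at time $i$ uses the true kernels unless $\xi\ge\bar\imath-i+1$. At most one excursion starts at each time. So we can couple the two processes in such a way that
\begin{equation}\label{eq:coupling}
\PP(X^{(m)}\ne X)\le C\sum_{i\ge m}\frac{w_i^\delta}{(\bar\imath-i+1)^p}\xrightarrow[m\to\infty]{}0.
\end{equation}
Indeed, the block $I_l$ contributes at most $Ce^{-\delta\sqrt l}$ to the series. It is therefore enough to prove the convergence statements for the occupation measure $\tilde v_n$ of each $X^{(m)}$.

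\smallskip\noindent\textsc{Step 2: Part $(a)$.}
We have $\EE(\xi_j\mid\mH_j)\le\EE(\xi_j^p\mid\mH_j)\le Cw_j^\delta\to0$. Chow's theorem gives $\frac1n\sum_{j\le n}\xi_j\to0$, so $\tau_n/n\to1$ almost surely. This proves $(a)$. With $\hat v_n=\frac1n\sum_{j\le n}\delta_{Y_j}$ and $J_n=\#\{j:\tau_j\le n\}\le n$, it also shows that, almost surely,
\begin{equation}\label{eq:trace}
J_n/n\to1,\qquad\nm{\tilde v_n-\hat v_n}\to0.
\end{equation}

\smallskip\noindent\textsc{Step 3: Sufficiency in $(b)$ and $(c)$.}
Since $\ve_i\le C\ve_n$ for $i\ge n$, \eqref{C3} implies \eqref{C2}. So assume \eqref{C2}. Fix $z\in\mS_0$, let $\psi_i$ be the function $\psi^z$ for the generator $L_{\ve_i}$, and put $d_j=\psi_{\tau_j}(Y_{j+1})-\psi_{\tau_j}(Y_j)$. The tree formula gives $\hat\pi_{L_\ve}\to\pi^*$. By Lemma~\ref{lem:poisson} and Proposition~\ref{prop:exc},
\[
\EE(d_j\mid\mH_j)=\one_z(Y_j)-\pi^*(z)+o(1),\qquad\EE(|d_j|\mid\mH_j)\le C,\qquad|d_j|\le C\ve_{\tau_j}^{-\ez}.
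\]
Telescoping and Lemma~\ref{lem:var}$(ii)$ give
\[
\Big|\sum_{j\le J_n}d_j\Big|\le2\max_{i\le n}\nm{\psi_i}+\sum_{i<n}\nm{\psi_{i+1}-\psi_i}\le C\ve_n^{-\ez}=o(n).
\]
Let $N_l=\sum_{j\le l}(d_j-\EE(d_j\mid\mH_j))$. Using \eqref{eq:trace}, we obtain
\[
\tilde v_n(z)-\pi^*(z)=-N_{J_n}/n+o(1)\qquad\text{almost surely.}
\]
Since $\{j\le J_n\}\in\mH_j$, the process $(N_{\min\{l,J_n\}})_l$ is a martingale. Its increments are bounded by $C\ve_n^{-\ez}$, and its predictable quadratic variation is bounded by $Cn\ve_n^{-\ez}$. For $0<\eta\le1$, Freedman's inequality yields
\[
\PP\Big(\max_{i\le n}|N_{J_i}|\ge\eta n\Big)\le2\exp\big(-c\eta^2n\ve_n^{\ez}\big).
\]
This gives convergence in probability. Under \eqref{C3}, the Borel--Cantelli lemma along $n=2^j$ gives almost sure convergence.

\smallskip\noindent\textsc{Step 4: Necessity in $(b)$ and $(c)$.}
We may assume $\ez>0$, since otherwise \eqref{C2} and \eqref{C3} hold. Call $x,y\in\mS_0$ equivalent if $x=y$ or $\Elev(x,y)<\ez$. This is an equivalence relation with at least two classes. By Lemma~\ref{lem:poisson} and Proposition~\ref{prop:exc}, given $\mH_j$, the state $Y_{j+1}$ lies outside the class of $Y_j$ with probability at most $Cw_j^{\ez}$.

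Fix $0<\eta\le1$ and put $n'=n+\lfloor\eta n\rfloor$. Let $E_n\in\mH_{2n}$ be the event that $Y_n,\dots,Y_{n'}$ lie in a single class. For large $n$,
\begin{equation}\label{eq:stay}
\PP(E_n\mid\mH_n)\ge\exp\big(-C\eta n\ve_n^{\ez}\big),
\end{equation}
where $C$ does not depend on $m$ or $\eta$. On $E_n$, some $z\in\mS_0$ satisfies $n'\hat v_{n'}(z)=n\hat v_n(z)$. Since $\pi^*(z)>0$, for large $n$ this implies
\begin{equation}\label{eq:far}
\nm{\hat v_n-\pi^*}+\nm{\hat v_{n'}-\pi^*}\ge c\eta\qquad\text{on }E_n.
\end{equation}

If \eqref{C3} fails, choose $\eta$ so small that the bounds \eqref{eq:stay} are not summable along $n=2^j$. By L\'evy's conditional Borel--Cantelli lemma, infinitely many of the events $E_{2^j}$ occur almost surely. Hence $\PP(\tilde v_n\to\pi^*)=0$ for every $m$, and \eqref{eq:coupling} gives $\PP(v_n\to\pi^*)=0$.

If \eqref{C2} fails, take $\eta=1$. Then $\limsup_n\PP(E_n)\ge c_0$, where $c_0>0$ does not depend on $m$. If $v_n\to\pi^*$ in probability, then \eqref{eq:trace} and \eqref{eq:far} give $\limsup_n\PP(E_n)\le\PP(X^{(m)}\ne X)$. For large $m$, this contradicts \eqref{eq:coupling}.\qed

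\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

In this section the model is Lipschitz and the rate is $A$-vanishing, with $A\ez<1$ and $A\eo\le1$. Write $\pi_n=\pi_{\ve_n}$ and $D_n=\EE\nm{v_n-\pi^*}$. By Theorem~\ref{thm:main}, $\sum_{n/2<i\le n}\PP(X_i=x)\sim\pi^*(x)n/2$ for $x\in\mS_0$. Summing over dyadic intervals gives, for every real $r$,
\begin{equation}\label{eq:weighted}
\sum_{i\le n}i^r\,\PP(X_i=x)\asymp\sum_{i\le n}i^r,\qquad x\in\mS_0.
\end{equation}

\subsection{Time spent in unstable states}
Let $\ell_n=\EE v_n(\mS_1)$. Note that $\ell_n\le D_n$, and that $b_n\ge\bar\pi_n(\mS_1)\asymp\frac1n\sum_{i\le n}\ve_i^{V_1}$. The following estimate is proved in Appendix~\ref{app:time}.

\begin{proposition}\label{prop:time}
For large $n$, we have $\ell_n\ge c\,\bar\pi_n(\mS_1)$. If $A\eo<1$, then $\ell_n\asymp\bar\pi_n(\mS_1)$. In the setting of Theorem~\ref{thm:rate}$(b)$, the limit $\lambda$ exists in $(0,\infty)$ and $\ell_n=n^{-\min\{\kappa\lambda,AV_1,1\}+o(1)}$.
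\end{proposition}

When $\mS_1\ne\emptyset$, we have $b_n\ge cn^{-\min\{AV_1,1\}}$. Both parts of Theorem~\ref{thm:rate} therefore follow from Proposition~\ref{prop:time} and the estimate
\begin{equation}\label{eq:goal}
\frac1n+D_n\asymp b_n+s_n+\ell_n.
\end{equation}

\subsection{Proof of Theorem \ref{thm:rate}: Conclusion}
We prove \eqref{eq:goal}. Let $\hat\pi_i$, $\psi_i^z$ and $f_i^z$ now be associated with the generator $P_i-I$, so that $P_i\psi_i^z=\psi_i^z+f_i^z$. Let $(\mF_i)_i$ be the natural filtration. Define a vector martingale $M_n$ by $M_n^z=0$ for $z\in\mS_1$ and
\[
M_n^z=\sum_{i=1}^n\big(\psi_i^z(X_{i+1})-P_i\psi_i^z(X_i)\big),\qquad z\in\mS_0.
\]
Telescoping and Lemma~\ref{lem:var}$(iii)$ give $\sum_{i\le n}f_i^z(X_i)=-M_n^z+O(n^{A\ez})$. Moreover, for $z\in\mS_0$,
\[
\one_z-\pi_i(z)=f_i^z+\hat\pi_i(z)\big(\pi_i(\mS_1)-\one_{\mS_1}\big).
\]
Since $\bar\pi_n(\mS_1)\le C\ell_n$, it follows that
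\[
v_n-\pi^*=\bar\pi_n-\pi^*-M_n/n+\zeta_n,\qquad\EE\nm{\zeta_n}\le C(\ell_n+n^{A\ez-1}).
\]
For a deterministic vector $b$ and a centered random vector $Z$, we have $\EE\nm{b+Z}\ge\nm b$, and hence $\EE\nm{b+Z}\asymp\nm b+\EE\nm Z$. Using $\ell_n\le D_n$, we conclude that
\begin{equation}\label{eq:reduce}
D_n+n^{A\ez-1}\asymp b_n+\ell_n+\frac{\EE\nm{M_n}}n+n^{A\ez-1}.
\end{equation}
To bound $\EE\nm{M_n}$ from below, we use H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\EE|Z|\ge(\EE Z^2)^{3/2}(\EE Z^4)^{-1/2}.
\end{equation}

\smallskip\noindent\textsc{Case $\ez>0$.}
Put $\Lambda=n^{A\ez}$, so that $\Lambda\to\infty$ and $\Lambda=o(n)$. The conditional variance of the $i$th increment of $M^z$ is $\Gamma_i(X_i)$. Since $\psi_i^z(z)=0$,
\[
\Gamma_i=P_i\big[(\psi_i^z)^2\big]-(\psi_i^z+f_i^z)^2=(P_i-I)\big[(\psi_i^z)^2\big]+2\hat\pi_i(z)\psi_i^z\one_{\mS_0}-(f_i^z)^2.
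\]
The first term on the right telescopes in expectation. Lemma~\ref{lem:var}$(iii)$, applied to $(\psi^z)^2$, gives uniformly in $m\le n$
\begin{equation}\label{eq:bracket}
\EE\Big(\sum_{i=m}^n\Gamma_i(X_i)\Bigm|\mF_m\Big)=2\sum_{i=m}^n\hat\pi_i(z)\,\EE\big((\psi_i^z\one_{\mS_0})(X_i)\mid\mF_m\big)+O(\Lambda^2+n).
\end{equation}
The right side is at most $Cn\Lambda$, so $\EE(M_n^z)^2\le Cn\Lambda$. Expanding the square and conditioning on the earlier index gives $\EE\langle M^z\rangle_n^2\le C(n\Lambda)^2$. By Burkholder's inequality, $\EE(M_n^z)^4\le C(n\Lambda)^2$.

Choose $x,z\in\mS_0$ with $\Elev(x,z)=\ez$. By Lemma~\ref{lem:barrier}, the term $u=x$ in the definition of $\psi_i^z(x)$ is at least $c\,i^{A\ez}$. Then \eqref{eq:weighted} and \eqref{eq:bracket} give $\EE(M_n^z)^2\ge cn\Lambda$. By \eqref{eq:holder}, $\EE\nm{M_n}\asymp\sqrt{n\Lambda}=ns_n$. Since $n^{A\ez-1}=o(s_n)$, \eqref{eq:goal} follows from \eqref{eq:reduce}.

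\smallskip\noindent\textsc{Case $\ez=0$.}
The functions $\psi_i^z$ are now uniformly bounded. Let $\widetilde M$ be the martingale that keeps only the increments of $M$ with $X_i\in\mS_0$. Then $\EE\nm{M_n-\widetilde M_n}\le Cn\ell_n$, so \eqref{eq:reduce} also holds with $\widetilde M_n$. For $x\in\mS_0$, we have $P_i(x,\mS_1)\le\pi_i(\mS_1)/\pi_i(x)\le C\ve_i^{V_1}$. The conditional variance at $x$ therefore satisfies
\begin{equation}\label{eq:branch}
\frac12\sum_{y,y'}P_i(x,y)P_i(x,y')\big(\psi_i^z(y)-\psi_i^z(y')\big)^2\le C(\ve_i^\gamma+\ve_i^{V_1}).
\end{equation}
Hence $\EE\nm{\widetilde M_n}\le C(ns_n+\sqrt{n\ell_n})\le Cn(s_n+\ell_n)$, because $ns_n\ge1$. This gives the upper bound in \eqref{eq:goal}.

If $\gamma\ge V_1$, then $s_n\le C(1/n+\ell_n)$, and the lower bound is contained in \eqref{eq:reduce}. If $\gamma<V_1$, then \eqref{eq:branch} and Burkholder's inequality give $\EE(\widetilde M_n^z)^4\le C(ns_n)^4$. Take $x,y,y'$ attaining $\gamma$, and let $z=y$. We have $\psi_i^y(y)=0$ and $\psi_i^y(y')\ge\hat\pi_i(y)\ge c$, so the left side of \eqref{eq:branch} is at least $c\ve_i^\gamma$. By \eqref{eq:weighted}, $\EE(\widetilde M_n^y)^2\ge c(ns_n)^2$. Then \eqref{eq:holder} gives $\EE\nm{\widetilde M_n}\ge cns_n$, which completes the proof.\qed

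\appendix

\section{Proofs of Lemmas \ref{lem:var}, \ref{lem:barrier} and \ref{lem:poisson}}\label{app:hom}

\begin{proof}[Proof of Lemma \ref{lem:var}]
We may assume $F\not\equiv0$. Substitute rates $\alpha(x,y)t^{\co(x,y)}$, with fixed $\alpha(x,y)>0$, and put $\Phi(t)=t^aF$. Then $\Phi$ is a ratio of finite sums of powers of $t$ with positive coefficients. Normalize it so that the least exponent in the denominator is zero. By hypothesis, all exponents in the numerator are then nonnegative. Hence $\Phi$ is bounded and $|\Phi'(t)|\le Ct^{\delta-1}$ on $(0,1]$, so that
\[
|\Phi(s)-\Phi(t)|\le C|s^\delta-t^\delta|.
\]
The vertices of $\mL(t)$ form finitely many such families, and $(w_n)_n$ is monotone. This proves $(i)$.

For real $b$, we have $|s^b-t^b|=|b|\,|s-t|\int_0^1(rs+(1-r)t)^{b-1}dr$. Since $\ve_i$ and $w_i$ are comparable and $|\ve_{i+1}-\ve_i|$ is proportional to $w_i-w_{i+1}$, this gives $|\ve_{i+1}^b-\ve_i^b|\le C_b|w_{i+1}^b-w_i^b|$. Part $(ii)$ follows by summing
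\[
|F_{i+1}-F_i|\le C|\ve_{i+1}^{-a}-\ve_i^{-a}|+C\ve_i^{-a}|\ve_{i+1}^\delta-\ve_i^\delta|.
\]

In $(iii)$, the function $\ve^aF(P_\ve-I)$ has the same form as $\Phi$. Its coefficients are now positive Lipschitz functions of $\ve$ with positive limits at zero. Along $(\ve_n)_n$, the denominator is bounded below, the coefficients have increments $O(n^{-1-A})$, and a power $\ve_n^b$ with $b>0$ has increments $O(n^{-1-Ab})$. This proves the first bound. The other two follow from $|F_{n+1}-F_n|\le C|\ve_{n+1}^{-a}-\ve_n^{-a}|+Cn^{Aa-1-\delta}$, in which the first term vanishes if $a=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:barrier}]
The estimate on $\pi_L$ follows from the tree formula. A round trip from $x$ to $y$ and back has mean duration $R(x,y)$, and spends a mean time $G_y(x,x)$ at $x$. The renewal theorem gives $\pi_L(x)=G_y(x,x)/R(x,y)$, which is the stated identity.

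Since $q(x,y)\ge L(x,y)$ and $R$ is symmetric, we have $R(x,y)\le Cw^{-W(x,y)}$ whenever $W(x,y)<\infty$. The triangle inequality for $R$ then gives $R(x,y)\le Cw^{-\Elev(x,y)}$.

For the converse, let $U$ consist of $x$ and of the states $u\neq x$ with $\Elev(x,u)<\Elev(x,y)$. Then $y\notin U$, and $W(u,u')\ge\Elev(x,y)$ for $u\in U$ and $u'\notin U$. Each round trip contains a jump out of $U$. Comparing long-run frequencies gives
\[
\frac1{R(x,y)}\le\sum_{u\in U,\ u'\notin U}\pi_L(u)L(u,u')\le Cw^{\Elev(x,y)}.
\]
The estimate on $q(x,\mA)$ follows from $\max_{y\in\mA}q(x,y)\le q(x,\mA)\le\sum_{y\in\mA}q(x,y)$. The last assertion follows from $\EE_xT_\mA=\sum_zG_\mA(x,z)$ and $G_\mA(x,z)\le G_\mA(z,z)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poisson}]
The definition of $G_z$ gives $L\psi^z=f^z$ away from $z$. Both sides have mean zero under $\pi_L$, so they also agree at $z$. For $u\in\mS_0\setminus\{z\}$, Lemma~\ref{lem:barrier} gives $G_z(x,u)\le G_z(u,u)\le Cw^{-\ez}$, which bounds $\psi^z$.

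For distinct $x,y\in\mS_0$, we have $\hat L(x,y)\le q(x,y)\le C/R(x,y)$. The strong Markov property at $T_y$ gives $\psi^z(x)\le\EE_xT_y+\psi^z(y)$. Hence $|\psi^z(y)-\psi^z(x)|\le R(x,y)$, and the two inequalities follow.

Finally, $L\psi^z=0$ on $\mS_1$, so $\psi^z(u)=\sum_{y\in\mS_0}H_{\mS_0}(u,y)\psi^z(y)$ for all $u$. Substituting this into $L\psi^z(x)$ gives the last identity.
\end{proof}

\section{Proof of Proposition \ref{prop:time}}\label{app:time}

We may assume $\mS_1\ne\emptyset$. Put $p_n=\PP(X_n\in\mS_1)$. Let $G_n$ be the matrix $G_{\mS_0}$ of the generator $P_n-I$, restricted to $\mS_1$. Functions on $\mS_1$ are extended by zero to $\mS_0$.

Fix $\phi\ge0$ on $\mS_1$, and let $g_n=G_n\phi$. Then $(P_n-I)g_n=-\phi$ on $\mS_1$. Integrating $(P_n-I)g_n$ against $\pi_n$ gives
\begin{equation}\label{eq:kac}
\sum_{x\in\mS_0}\pi_n(x)P_ng_n(x)=\pi_n(\phi).
\end{equation}
Consequently, with $a_n=\EE(\one_{\mS_0}P_ng_n)(X_n)$,
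\begin{equation}\label{eq:step}
\EE g_n(X_{n+1})=\EE g_n(X_n)-\EE\phi(X_n)+a_n,\qquad0\le a_n\le C\ve_n^{V_1}.
\end{equation}

\smallskip\noindent\textsc{The first two assertions.}
Take $\phi=\one_{\mS_1}$ and $y_n=\EE g_n(X_n)$. By Lemmas~\ref{lem:var}$(iii)$ and~\ref{lem:barrier},
\begin{equation}\label{eq:sub}
y_{n+1}-y_n=a_n-p_n+O(n^{A\eo-1})\,p_{n+1},\qquad0\le y_n\le Cnp_n.
\end{equation}
By \eqref{eq:kac} and (R2), some fixed $x\in\mS_0$ satisfies $P_ng_n(x)\asymp\ve_n^{V_1}$. Thus \eqref{eq:weighted} gives $\sum_{i\le n}a_i\asymp\sum_{i\le n}\ve_i^{V_1}$. Choose $m\in(n/2,n]$ with $p_m\le2\ell_n$. Summing \eqref{eq:sub}, we get
\[
c\sum_{i\le n}\ve_i^{V_1}\le\sum_{i<m}a_i\le y_m+C\sum_{i\le m}p_i\le Cn\ell_n.
\]
If $A\eo<1$, the coefficient of $p_{n+1}$ in \eqref{eq:sub} tends to zero. Summing again gives $\sum_{i\le n}p_i\le C+\sum_{i\le n}a_i+\frac12\sum_{i\le n}p_i$, which is the matching upper bound.

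\smallskip\noindent\textsc{The critical case.}
By (R2) and Lemma~\ref{lem:barrier}, $\ve^{\eo}(I-P_\ve|_{\mS_1})^{-1}$ converges to a nonnegative matrix $B$ with a positive diagonal entry. The spectral radius of $(I-P_\ve|_{\mS_1})^{-1}$ is $(1-\rho_\ve)^{-1}$. Hence $\lambda$ exists in $(0,\infty)$, and $1/\lambda$ is the spectral radius of $B$.

Put $B_n=\ve_n^{\eo}G_n$, and now let $y_n=\EE(B_n\phi)(X_n)$. Lemma~\ref{lem:var}$(iii)$ gives $B_n-B=O(n^{-\delta})$ and, together with \eqref{eq:step},
\begin{equation}\label{eq:crit}
y_{n+1}=y_n-\ve_n^{\eo}\EE\phi(X_n)+\ve_n^{\eo}a_n+O(n^{-1-\delta})\,p_{n+1}.
\end{equation}
We fix this $\delta$. For the chain started at time $m$ from any state, \eqref{eq:crit} holds for $n\ge m$ with the same constants.

For the upper bound, let $0<r<\min\{\kappa\lambda,AV_1,1\}$ and choose $\lambda'\in(r/\kappa,\lambda)$. Take $\phi=\sum_{j\ge0}(\lambda'B)^j\one$, so that $\phi=\one+\lambda'B\phi$. For large $n$, we have $\phi\ge\frac12+\lambda'B_n\phi$ on $\mS_1$, and $\lambda'\ve_n^{\eo}\ge r/n$. Since $(n+1)^r(1-r/n)\le n^r$, \eqref{eq:crit} yields
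\[
(n+1)^ry_{n+1}\le n^ry_n-cn^{r-1}p_n+Cn^{r-1-AV_1}+Cn^{r-1-\delta}p_{n+1}.
\]
Sum this over $m\le n\le N$. For large $m$, the last terms are absorbed by the negative ones, except for the term $n=N$, which is bounded. Letting $N\to\infty$, we obtain
\begin{equation}\label{eq:tail}
\sum_{n\ge m}n^{r-1}p_n\le C_rm^r
\end{equation}
for all large $m$, whatever the law of $X_m$. In particular $\ell_n\le n^{-r}\sum_{i\le n}i^{r-1}p_i=O(n^{-r})$.

For the lower bound, we already know that $\ell_n\ge cn^{-\min\{AV_1,1\}}$. So assume $\kappa\lambda<\min\{AV_1,1\}$, and take $0<r<\kappa\lambda<r'$ with $r'-r<\delta$. By the Perron--Frobenius theorem, there are $\phi\ge0$ and $z\in\mS_1$ with $\phi=\lambda B\phi$ and $\phi(z)>0$. Then $\phi\le\lambda B_n\phi+Cn^{-\delta}$ on $\mS_1$. For large $n$, \eqref{eq:crit} gives
\[
(n+1)^{r'}y_{n+1}\ge n^{r'}y_n-Cn^{r'-1-\delta}(p_n+p_{n+1}).
\]
Start the chain from $z$ at a large time $m$. Summing and using \eqref{eq:tail}, we get for $n\ge m$
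\[
n^{r'}y_n\ge m^{r'}y_m-Cm^{r'-r-\delta}\sum_{i\ge m}i^{r-1}p_i\ge m^{r'}\big(B_m\phi(z)-Cm^{-\delta}\big).
\]
Since $B_m\phi(z)\to\phi(z)/\lambda>0$, the right side is positive for large $m$. Fix such an $m$ for which the original chain has $\PP(X_m=z)>0$. As $y_n\le Cp_n$, the Markov property gives $p_n\ge cn^{-r'}$ for the original chain and all $n\ge m$. Hence $\ell_n\ge cn^{-r'}$ for large $n$. Letting $r'$ decrease to $\kappa\lambda$ completes the proof.\qed

\end{document}
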